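\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Isomorphism of monoid algebras]{The isomorphism problem for commutative\\ monoid algebras in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for commutative, cancellative, torsion-free monoids in characteristic zero: such a monoid is determined by its monoid algebra over any commutative ring of characteristic zero. The monoid need not be finitely generated, normal, or of finite rank. This extends theorems of Demushkin and Gubeladze on affine toric varieties. The main tool is an algebraic form of the disc trick, which Davidson, Ramsey and Shalit devised to classify operator algebras. We combine it with a Cox ring construction and an argument of Krull--Schmidt type. The same tool shows that the isomorphism lemma of Bell and Zhang for graded algebras holds without finite generation, and over every commutative base ring.
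\end{abstract}

\maketitle

\section{Introduction}

One of the first questions about semigroup rings is the following: \emph{if $R$ is a commutative ring and the monoid algebras $R[M]$ and $R[N]$ are isomorphic, must the monoids $M$ and $N$ be isomorphic?} Simple examples show that some restriction is needed. In the commutative theory one asks that the monoids be cancellative and torsion-free, which is exactly the condition for their algebras over a field to be integral domains. With these hypotheses the question is known as the isomorphism problem for commutative monoid rings; see \cite[Section 25]{Gil} and \cite{Gub}.

When $M$ is a group the answer is yes, because $M$ can be read off from the units of the algebra \cite{Hig}. A general monoid may have no units but the identity, and an isomorphism of algebras need not send monomials to monomials. Already for $M=\mb N^d$ one meets the whole automorphism group of affine space. So the task is to replace a given isomorphism by a better one.

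When $M$ is finitely generated, its algebra over a field is the coordinate ring of an affine toric variety, possibly not normal. Positive answers in this setting are due to Demushkin \cite{Demu} and Gubeladze \cite{Gub}; see also \cite[Chapter 5]{BG}, and \cite{Ber} for toric varieties that are not affine. The usual method passes to a finite dimensional quotient at a fixed point of the torus, and uses the conjugacy of maximal tori in a linear algebraic group. Without finite generation this method is not available, since the cotangent space at the fixed point may be zero or infinite dimensional. To our knowledge the general problem has remained open, even for $R=\mb Z$ or $R=\mb C$.

We settle it in characteristic zero. Theorem \ref{thm:main} states that \emph{if $R$ is a commutative ring containing $\mb Z$, if $M$ is a commutative, cancellative, torsion-free monoid, and if $R[M]\cong R[N]$ as $R$-algebras, then $M\cong N$.} We do not settle the problem in positive characteristic.

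The idea comes from operator algebras. Davidson, Ramsey and Shalit \cite{DRS} classified the operator algebras defined by homogeneous relations, and they faced a similar obstacle: an isomorphism need not preserve the origin of the character space. Their remedy \cite[Proposition 4.7]{DRS} is now called the \emph{disc trick}. They rotate one origin by the circle action that belongs to the other, which gives a circle of points that can be reached by isomorphisms, and then they show that the centre of the circle can be reached as well. Once the origin is fixed, the isomorphism can be linearized. A related argument for balls in Banach spaces is due to Kaup and Upmeier \cite{KU}. Scherer, Shalit, Shamovich and Suryawanshi \cite[Lemma 5.1]{SSSS} recently found a version for varieties in the ball of any finite dimensional operator space. In algebra, Bell and Zhang \cite{BZ} proved that two connected graded algebras over a field, finitely generated in degree one, are isomorphic as graded algebras whenever they are isomorphic.

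Our form of the trick uses neither a norm nor a dimension count. The disc becomes an affine line with coordinate $t$, and the circle becomes the formal neighbourhood of $t=1$. We move one origin along the dilations that belong to the other, and show, order by order in $t-1$, that the \emph{translation} to the moving point is a symmetry. This translation depends polynomially on $t$, so we may put $t=0$.

\medbreak
The paper is arranged as follows. Section \ref{sec:def} fixes notation, and Section \ref{sec:mot} gives some examples. The disc trick is proved in Section \ref{sec:disc} (Proposition \ref{prop:disc}). As a first application we remove all finiteness assumptions from the theorem of Bell and Zhang (Theorem \ref{thm:graded}).

A monoid algebra need not have a grading that is generated in degree one, so the trick does not apply to it directly. In Section \ref{sec:cox} we embed an algebra with two monomial bases into a polynomial ring over a group algebra, in such a way that the bases come from two systems of variables (Theorem \ref{thm:cox}). Section \ref{sec:linear} treats the case in which the two systems are related linearly (Theorem \ref{thm:linear}). In Section \ref{sec:class} the disc trick reduces the general case to the linear one, and the classification follows.

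\section{Definitions and notation}\label{sec:def}

\subsection{Monoids and their algebras}
Monoids are written multiplicatively. A commutative cancellative monoid $M$ embeds in its group of fractions $\gp(M)$, and $M$ is \emph{torsion-free} if $\gp(M)$ is. Unless we say otherwise, $k$ is an algebraically closed field of characteristic zero. If $H$ and $H'$ are subspaces of a $k$-algebra, then $HH'$ is the span of the products $hh'$. Index sets may have any cardinality, and $\mb Z^{(I)}$ and $\mb N^{(I)}$ consist of finitely supported families.

Let $\Gamma$ be a torsion-free abelian group. It admits a total order compatible with multiplication, so $k[\Gamma]$ is a domain with unit group $k^\times\Gamma$. It is the directed union of the rings $k[\Gamma_1]$, where $\Gamma_1\subseteq\Gamma$ is finitely generated. These are Laurent polynomial rings, and so have unique factorization. A group algebra is a free module over the algebra of any subgroup. Hence going-down holds for such extensions, as it does for all flat extensions \cite[Theorem 9.5]{Mat}.

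We will also use the following fact about orders. If $S\subseteq\Gamma$ is a submonoid with unit group $U$, then there is a homomorphism $\nu$ from $\Gamma$ to a totally ordered additive group such that
\begin{equation}\label{eq:order}
 \nu(S)\geq 0 \quad\text{and}\quad S\cap\ker\nu=U .
\end{equation}
Indeed, an element of $S$ that has a positive power in $U$ lies in $U$, and so do the factors of any product in $S$ that lies in $U$. Thus no element of $S\setminus U$ vanishes in $(\Gamma/U)\otimes\mb Q$, and the image of $S$ generates a cone containing no line. By Zorn's lemma, this cone is contained in the positive cone of a total order.

\subsection{Monomial subspaces}
Let $M\subseteq\Gamma$ be a submonoid. The \emph{support} of $h\in k[M]$ is the set of elements of $M$ that occur in $h$ with nonzero coefficient. A $k$-subspace of $k[M]$ is \emph{monomial} if it is spanned by a subset of $M$. If $\fp$ is a prime ideal of $k[M]$, then the span of $M\cap\fp$ is also a prime ideal, since the quotient by it is $k[M\setminus\fp]$. Therefore a prime that is minimal over a monomial ideal is monomial.

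Each homomorphism $\varphi:\Gamma\to(k,+)$ defines an \emph{Euler derivation} $\theta$ of $k[\Gamma]$, by $\theta(\gamma)=\varphi(\gamma)\gamma$. These homomorphisms separate the points of $\Gamma$. Hence a subspace is monomial if and only if it is invariant under all Euler derivations. Since $(k,+)$ is divisible, Euler derivations extend from subgroups.

Finally, let $L=k[\Delta]$ be a group algebra. An \emph{$x$-monomial} in the polynomial ring $L[x_i:i\in I]$ is an element $ux^a$ with $u\in\Delta$ and $a\in\mb N^{(I)}$. A $k$-subspace is \emph{$x$-monomial} if it is spanned by such elements. It need not be an $L$-module.

\section{Motivation and examples}\label{sec:mot}

Neither cancellativity nor torsion-freeness can be dropped from the problem.

\begin{example}
Both groups of order four have complex group algebra $\mb C^4$. The chain with four elements and the Boolean lattice with four elements, as monoids under the meet operation, both have integral monoid ring $\mb Z^4$.
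\end{example}

Suppose that $M$ has no units other than $1$. Then $M\setminus\{1\}$ spans a maximal ideal $\fm$ of $k[M]$, which plays the part of the origin. The algebra does not determine this ideal, and $\fm/\fm^2$ may say very little about $M$.

\begin{example}\label{ex:line}
The algebra $k[z]$ has the multiplicative bases $\{z^n\}$ and $\{(z-1)^n\}$, with origins $0$ and $1$. In a polynomial ring on infinitely many variables, two origins can differ in every coordinate.
\end{example}

\begin{example}
If $M$ is the additive monoid of nonnegative rational numbers, then $\fm=\fm^2$. At the other extreme, the algebra $k+z\,k[w,z]$ comes from a submonoid of $\mb Z^2$, and $\fm/\fm^2$ is infinite dimensional. The substitution $w\mapsto w+1$ is an automorphism of this algebra that does not preserve the monomials.
\end{example}

\section{The disc trick for graded algebras}\label{sec:disc}

In this section there is no restriction on the characteristic. Let $L$ be a commutative ring, and let $W$ be either the polynomial algebra or the free associative algebra over $L$ on variables $y_j$, $j\in J$. Write $W_n$ for the homogeneous part of degree $n$, and $\varepsilon:W\to L$ for the constant term. For $c\in L^J$, let $T_c$ be the $L$-automorphism of $W$ given by
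\[
 T_c(y_j)=y_j+c_j .
\]
An additive subgroup of $W$ is \emph{homogeneous} if it contains the homogeneous components of its elements.

\begin{proposition}\label{prop:disc}
Let $V\subseteq W$ be a homogeneous additive subgroup, and let $t$ be a central variable. Suppose that $g:W\to W[t]$ is an $L$-algebra homomorphism which specializes to the identity at $t=1$, and that $g(V)\subseteq V[t]$. Put $c_j(t)=\varepsilon(g(y_j))\in L[t]$. Then $T_{c(0)}(V)=V$.
\end{proposition}

\begin{proof}
Extend $g$ to an $L[t]$-endomorphism of $W[t]$, and define two more such endomorphisms by
\[
 \tau(y_j)=y_j+c_j(t),\qquad h(y_j)=g(y_j)-c_j(t).
\]
Then $g=h\circ\tau$. Put $s=t-1$, so that $V[t]=V[s]$, and expand
\[
 g=\sum_{l\geq0}s^lg_l,\qquad h=\sum_{l\geq0}s^lh_l,\qquad \tau=\sum_{l\geq0}s^l\tau_l .
\]
The coefficients are $L$-linear maps on $W$, and each sum is finite on each element of $W$. Since $c_j(1)=0$, we have $g_0=h_0=\tau_0=\id$. Every $g_l$ maps $V$ into $V$. The elements $h(y_j)$ have no constant term, and $\tau$ is a translation, so
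\begin{equation}\label{eq:triangular}
 h_l(W_n)\subseteq\bigoplus_{m\geq n}W_m
 \quad\text{and}\quad
 \tau_l(W_n)\subseteq\bigoplus_{m<n}W_m
 \qquad\text{for } l\geq1 .
\end{equation}

We claim that all $h_l$ and $\tau_l$ map $V$ into $V$. Let $l\geq 1$, and assume this for all smaller indices. Then
\[
 h_l+\tau_l=g_l-\sum_{0<m<l}h_m\tau_{l-m}
\]
maps $V$ into $V$. For $v\in V\cap W_n$, the elements $h_l(v)$ and $\tau_l(v)$ lie in disjoint ranges of degrees by \eqref{eq:triangular}. Since $V$ is homogeneous, both belong to $V$. This proves the claim.

Setting $s=-1$ gives $T_{c(0)}(V)\subseteq V$. The automorphism $y_j\mapsto-y_j$ preserves $V$ and conjugates $T_{c(0)}$ to its inverse, so equality holds.
\end{proof}

\begin{remark}
The factorization $g=h\circ\tau$ imitates the open cell attached to a cocharacter of an algebraic group, which is known to be compatible with closed subgroups; see \cite[Section 2.1]{CGP}.
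\end{remark}

The following theorem is due to Bell and Zhang \cite{BZ} for finitely generated algebras over a field.

\begin{theorem}\label{thm:graded}
Let $R$ be a commutative ring. Let $A$ and $A'$ be associative $\mb N$-graded $R$-algebras with $A_0=A'_0=R$, both generated in degree one. If they are isomorphic as $R$-algebras, then they are isomorphic as graded $R$-algebras.
\end{theorem}

\begin{proof}
Regard $A=A'$ as one algebra with two gradings. Let $\eta,\eta':A\to R$ be the projections onto $A_0$ and $A'_0$. Define $\delta:A\to A[t]$ by $\delta(a)=t^na$ for $a\in A'_n$.

Choose $R$-module generators $a_j$ of $A_1$. Let $W$ be the free associative $R$-algebra on variables $y_j$, and define $q:W\to A$ by $q(y_j)=a_j$. Then $V=\ker q$ is homogeneous. Choose $g(y_j)\in y_j+(t-1)W[t]$ lifting $\delta(a_j)$. The resulting homomorphism satisfies $qg=\delta q$, so $g(V)\subseteq V[t]$. Moreover $c_j(t)=\eta(\delta(a_j))$, whence $c_j(0)=\eta'(a_j)$.

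By Proposition \ref{prop:disc}, there is an automorphism $T$ of $A$ with $T(a_j)=a_j+\eta'(a_j)$. Thus $\eta T=\eta'$, and $T$ carries $\ker\eta'$ onto $\ker\eta$. It therefore induces an isomorphism between the associated graded algebras of these two ideals. Because both gradings are generated in degree one, these associated graded algebras are $A'$ and $A$.
\end{proof}

\section{A common polynomial ring for two monomial bases}\label{sec:cox}

Throughout this section, $A$ is a commutative $k$-domain with fraction field $K$, and $M$ and $N$ are multiplicative submonoids of $A$, each of which is a $k$-basis. Put $\Gamma=\gp(M)$ and $\Lambda=\gp(N)$, viewed inside $K^\times$. Then
\[
 A[M^{-1}]=k[\Gamma] \quad\text{and}\quad A[N^{-1}]=k[\Lambda] .
\]
These rings are domains, so $\Gamma$ and $\Lambda$ are torsion-free.

\subsection{Factorization of monomials}
The ring $k[\Lambda]$ need not have unique factorization. For example, $1-z$ has no irreducible factor in the group algebra of $z^{\mb Q}$. We show that the elements of $M$ nevertheless factor into primes.

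\begin{lemma}\label{lem:dvr}
Let $\Lambda_1\subseteq\Lambda$ be finitely generated, let $0\neq a\in k[\Lambda_1]$, and let $P$ be a prime of $k[\Lambda]$ minimal over $a$. Then $P\cap k[\Lambda_1]$ is generated by an irreducible factor $f$ of $a$. Moreover:
\begin{enumerate}
\item $\theta(f)\notin P$ for some Euler derivation $\theta$ of $k[\Lambda]$;
\item $fk[\Lambda]$ is a radical ideal;
\item $k[\Lambda]_P$ is a discrete valuation ring with uniformizer $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By going-down, $P\cap k[\Lambda_1]$ is minimal over $a$, which gives the first assertion. A nonzero proper ideal of a group algebra is not monomial. So $\theta(f)\notin fk[\Lambda_1]$ for some Euler derivation $\theta$ of $k[\Lambda_1]$. Extending $\theta$ to $k[\Lambda]$ gives (1).

Let $\Lambda_2\supseteq\Lambda_1$ be finitely generated, and let $f'$ be an irreducible factor of $f$ in $k[\Lambda_2]$. By going-down, $f'k[\Lambda_2]$ contracts to $fk[\Lambda_1]$. Hence $f'$ does not divide $\theta(f)$, and so $f'^2$ does not divide $f$. Thus $fk[\Lambda_2]$ is radical. By the first assertion, applied to $\Lambda_2$, the ideal $P\cap k[\Lambda_2]$ is a principal prime, and it contains $f$. The localization of $k[\Lambda_2]$ at this prime is therefore a discrete valuation ring with uniformizer $f$. Taking the union over all $\Lambda_2$ gives (2) and (3).
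\end{proof}

The element $e$ in the next proof is a root in the sense of Demazure \cite{Dema}.

\begin{lemma}\label{lem:root}
Let $m\in M$, let $P$ be a prime of $k[\Lambda]$ minimal over $m$, and let $\rho$ be the valuation of $K$ defined by $k[\Lambda]_P$.
\begin{enumerate}
\item For $0\neq h\in k[\Gamma]$, the value $\rho(h)$ is the minimum of $\rho$ on the support of $h$.
\item There is an element $m_P\in M\setminus P$ that belongs to every other prime of $k[\Lambda]$ minimal over $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\fp=P\cap A$. Since $k[\Lambda]$ is a localization of $A$, we have $A_\fp=k[\Lambda]_P$, and $\fp$ is minimal over $mA$. Hence $\fp$ is spanned by $M\cap\fp$, and this set generates $P$.

Suppose that $\gamma\in\Gamma$ and $\rho(\gamma)=0$. Then $\gamma a\in A$ for some $a\in A\setminus\fp$. The $M$-support of $a$ contains an element $m'\notin\fp$. The element $\gamma m'$ is in the support of $\gamma a$, so it lies in $M$, and it has value $0$. This shows that
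\begin{equation}\label{eq:kernel}
 \ker(\rho|_\Gamma)=\gp(M\setminus\fp).
\end{equation}
Since $A/\fp=k[M\setminus\fp]$, the elements of this group have linearly independent images in the residue field of $\rho$. Dividing $h$ by an element of its support of least value, we obtain (1).

Let $\theta$ be the Euler derivation of $k[\Lambda]$ given by Lemma \ref{lem:dvr}. It preserves $A=k[N]$ but not $P$. So $\theta(m_1)\notin\fp$ for some $m_1\in M\cap\fp$. Extend $\theta$ from $A$ to its localization $k[\Gamma]$, and write
\[
 \theta(\gamma)=\gamma\sum_{e\in\Gamma}\varphi_e(\gamma)\,e \qquad\text{for }\gamma\in\Gamma .
\]
By the Leibniz rule, each $\varphi_e:\Gamma\to(k,+)$ is a homomorphism. Since $\theta(A)\subseteq A$,
\begin{equation}\label{eq:root}
 m'\in M \text{ and } \varphi_e(m')\neq0 \quad\Longrightarrow\quad m'e\in M .
\end{equation}
Choose $e$ with $\varphi_e(m_1)\neq0$ and $m_1e\notin\fp$. Then $\rho(e)<0$. As $\rho\geq0$ on $M$, it follows from \eqref{eq:root} that $\varphi_e$ vanishes on $M\setminus\fp$. By \eqref{eq:kernel}, $\varphi_e$ is a nonzero scalar multiple of $\rho|_\Gamma$. Now \eqref{eq:root} gives $(M\cap\fp)e\subseteq M$. Multiplying $m$ repeatedly by $e$, we arrive at an element $m_P=me^r\in M\setminus\fp$.

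Let $P'\neq P$ be another prime minimal over $m$, with valuation $\rho'$. Since $P\not\subseteq P'$, there is $m_2\in(M\cap\fp)\setminus P'$. Then $\rho'(e)=\rho'(m_2e)\geq0$. Hence $\rho'(m_P)\geq\rho'(m)>0$, which proves (2).
\end{proof}

\begin{proposition}\label{prop:factor}
Every $m\in M$ is a unit of $k[\Lambda]$ times a finite product of prime elements, each of which generates a prime minimal over $m$.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of primes of $k[\Lambda]$ minimal over $m$. Suppose that it is infinite, and choose a nonprincipal ultrafilter $\mathcal U$ on it. Then
\[
 Q=\big\{a\in k[\Lambda]:\{P\in\mathcal P:a\in P\}\in\mathcal U\big\}
\]
is a prime ideal containing $m$. If $\Lambda_1$ is finitely generated and $m\in k[\Lambda_1]$, then only finitely many primes of $k[\Lambda_1]$ are minimal over $m$, and by Lemma \ref{lem:dvr}, $Q\cap k[\Lambda_1]$ is one of them. Thus a prime between $mk[\Lambda]$ and $Q$ has the same contractions as $Q$, and equals $Q$. So $Q\in\mathcal P$. The element $m_Q$ lies in every member of $\mathcal P\setminus\{Q\}$, and hence in $Q$. This contradiction shows that $\mathcal P=\{P_1,\ldots,P_r\}$ is finite.

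Choose a finitely generated $\Lambda_1$ so that $k[\Lambda_1]$ contains $m$ and all $m_{P_l}$. The primes $P_l$ then have distinct contractions to $k[\Lambda_1]$. Let $f$ be an irreducible factor of $m$ in $k[\Lambda_1]$. It is not a unit of $k[\Lambda]$. Any prime $Q'$ of $k[\Lambda]$ minimal over $f$ contracts to $fk[\Lambda_1]$ and contains some $P_l$. This $P_l$ must also contract to $fk[\Lambda_1]$, so $Q'=P_l$, and $l$ is determined by $f$. Since $fk[\Lambda]$ is radical, it equals $P_l$. Hence the factorization of $m$ in $k[\Lambda_1]$ has the required form.
\end{proof}

\subsection{The polynomial ring}
The following construction is a variant of Cox's homogeneous coordinate ring \cite{Cox}, applied to both monoids at once. For toric varieties, the idea of lifting isomorphisms to such rings appears in \cite{Cox,Ber}.

\begin{theorem}\label{thm:cox}
There are a torsion-free abelian group $\Delta$ and a $k$-algebra $B\supseteq A$ that is a polynomial ring over $L=k[\Delta]$ in two ways,
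\[
 B=L[x_i:i\in I]=L[y_j:j\in J],
\]
such that, up to nonzero scalars, the elements of $M$ are $x$-monomials and the elements of $N$ are $y$-monomials.
\end{theorem}

\begin{proof}
Let $f_i$, $i\in I$, represent the prime elements of $k[\Lambda]$ that divide elements of $M$, up to units. Let $\rho_i$ be their valuations. Exchanging the roles of $M$ and $N$, we get primes $g_j\in k[\Gamma]$, $j\in J$, with valuations $\sigma_j$. By Proposition \ref{prop:factor},
\[
 C:=A[M^{-1},N^{-1}]=k[\Gamma][g_j^{-1}:j\in J]=k[\Lambda][f_i^{-1}:i\in I].
\]
Consequently
\begin{equation}\label{eq:units}
 C^\times=k^\times\times\Gamma\times\langle g_j\rangle=k^\times\times\Lambda\times\langle f_i\rangle,
\end{equation}
where the last factors are free abelian on the indicated generators. In particular, for $u\in C^\times$ the families $\rho(u)=(\rho_i(u))$ and $\sigma(u)=(\sigma_j(u))$ are finitely supported.

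Introduce indeterminates $x_i$ and $y_j$. For $a\in\mb Z^{(I)}$ and $b\in\mb Z^{(J)}$, put
\[
 C_{a,b}=\{h\in C:\rho_i(h)\geq-a_i \text{ and } \sigma_j(h)\geq-b_j \text{ for all } i,j\},
\]
and define the subalgebra
\[
 B=\bigoplus_{a,b}C_{a,b}\,x^ay^b\subseteq C[x_i^{\pm1},y_j^{\pm1}].
\]
It contains all $x_i$ and $y_j$, and it contains $A\subseteq C_{0,0}$. The formula
\[
 \hat u=u\,x^{-\rho(u)}y^{-\sigma(u)}
\]
defines an injective homomorphism $C^\times\to B^\times$. Let $\Delta$ be the image of $\Gamma\times\langle g_j\rangle$, and let $L$ be the span of $\Delta$, which is also the span of all the $\hat u$.

An element $h\in C$ satisfies $\sigma_j(h)\geq-b_j$ for all $j$ exactly when $h\in g^{-b}k[\Gamma]$. By Lemma \ref{lem:root}(1), the space $C_{a,b}$ therefore has a basis consisting of the elements $u=\gamma g^{-b}$ with $\gamma\in\Gamma$ and $a+\rho(u)\geq0$. For such $u$ we have $\sigma(u)=-b$, so
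\[
 u\,x^ay^b=\hat u\,x^{a+\rho(u)} .
\]
As $a$, $b$ and $\gamma$ vary, the pair $(\hat u,a+\rho(u))$ runs once through $\Delta\times\mb N^{(I)}$. Thus $L=k[\Delta]$, and $B$ is the polynomial ring over $L$ on the $x_i$. The same argument, with the second decomposition in \eqref{eq:units}, shows that $B$ is the polynomial ring over $L$ on the $y_j$. Finally, $m=\hat m\,x^{\rho(m)}$ for $m\in M$, and $n=\hat n\,y^{\sigma(n)}$ for $n\in N$.
\end{proof}

\begin{example}
For the two bases in Example \ref{ex:line} we obtain $L=k[u^{\pm1},v^{\pm1}]$ and $B=L[x,y]/(ux-vy-1)$, with $z=ux$ and $z-1=vy$.
\end{example}

\section{Linear changes of variables}\label{sec:linear}

Let $\Delta$ be a torsion-free abelian group, and let $L=k[\Delta]$. Our aim in this section is to replace an invertible matrix over $L$, of any size, by a monomial matrix that has the same effect on a given monomial subspace.

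\subsection{Two lemmas on group algebras}
The first lemma is close to the statement that a monomial subalgebra is anodal in $L$, in the terminology of \cite{Wei}.

\begin{lemma}\label{lem:anodal}
Let $O\subseteq L$ be a unital monomial subalgebra, and let $p\in L$. If $p^r-p\in O$ for all $r\geq1$, then $p\in O$.
\end{lemma}

\begin{proof}
Let $\theta$ be an Euler derivation, and compute in the $O$-module $L/O$. Applying $\theta$ to $p^{r+1}-p$ gives $p^r\theta(p)\equiv\theta(p)/(r+1)$. For $q=p-p^2\in O$ it follows that
\[
 q\,\theta(p)\equiv\big(\tfrac12-\tfrac13\big)\theta(p)=\tfrac16\theta(p),\qquad
 q^2\theta(p)\equiv\big(\tfrac13-\tfrac24+\tfrac15\big)\theta(p)=\tfrac1{30}\theta(p).
\]
The first relation also gives $q^2\theta(p)\equiv\frac1{36}\theta(p)$. Hence $\theta(p)\in O$. As $\theta$ is arbitrary, every element other than $1$ in the support of $p$ lies in $O$.
\end{proof}

The second lemma controls cancellation in a product.

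\begin{lemma}\label{lem:product}
For $1\leq s\leq d$, let $S_s\subseteq\Delta$ be a submonoid, and let $H_s,H_s'\subseteq L$ be subspaces with $H_sH'_s=k[S_s]$. Suppose that $u_s$ is in the support of $h_s\in H_s$, and that $u_s^{-1}$ is in the support of $h'_s\in H'_s$. Let $U$ be the unit group of the monoid $S=S_1\cdots S_d$. Then the support of $h_1\cdots h_d$ meets the coset $u_1\cdots u_dU$.
\end{lemma}

\begin{proof}
Choose $\nu$ as in \eqref{eq:order} for $S\subseteq\Delta$. It grades the domain $L$ by an ordered group. For $a\neq0$, let $\nu(a)$ be the least degree occurring in $a$, and call the component of that degree the initial form of $a$. Initial forms are multiplicative. It therefore suffices to show that the initial form of $h_s$ lies in $u_sk[U]$. Fix $s$, and write $H,H',h,h',u$ without the subscript.

For $0\neq a\in H$ we have $\nu(a)+\nu(h')\geq0$ and $\nu(h')\leq-\nu(u)$. Hence $\nu(a)\geq\nu(u)$. Similarly $\nu(b)\geq-\nu(u)$ for $0\neq b\in H'$. Let $a^\circ$ and $b^\circ$ denote the components of degrees $\nu(u)$ and $-\nu(u)$, respectively. Then $a^\circ b^\circ$ is the degree zero component of $ab$, so it belongs to $k[U]$. The initial form of $h$ is $h^\circ$, and $u$ is in its support.

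Write $1=\sum_la_lb_l$ with $a_l\in H$ and $b_l\in H'$. Then $1=\sum_la_l^\circ b_l^\circ$, so
\[
 h^\circ=\sum_la_l^\circ\,(h^\circ b_l^\circ),\qquad\text{where } h^\circ b_l^\circ\in k[U].
\]
Let $\chi:\Delta/U\to k^\times$ be a character, and let $\alpha$ be the automorphism of $L$ with $\alpha(v)=\chi(v)v$ for $v\in\Delta$. It fixes $k[U]$, so
\[
 \alpha(h^\circ)=\Big(\sum_l\alpha(a_l^\circ)\,b_l^\circ\Big)h^\circ .
\]
Now $\alpha(h^\circ)$ and $h^\circ$ have the same support. Comparing highest and lowest terms for a total order on $\Delta$, we see that the factor in parentheses is a scalar. Thus $\chi$ is constant on the support of $h^\circ$. The characters separate the points of $\Delta/U$, because $k^\times$ contains a copy of $\mb Q/\mb Z$. Hence $h^\circ\in uk[U]$.
\end{proof}

\subsection{An associative algebra attached to a monomial subspace}
For the rest of the section, $E$ is a free $L$-module with two bases $(x_i)_{i\in I}$ and $(y_j)_{j\in J}$. We let $B$ be its symmetric algebra, and $V\subseteq B$ a $k$-subspace that is both $x$-monomial and $y$-monomial. Take $I$ and $J$ to be disjoint, and write
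\[
 x_i=\sum_jc_{ij}y_j,\qquad y_j=\sum_ic_{ji}x_i ,
\]
where the sums are finite. For $a\in I\cup J$, let $z_a$ denote the corresponding vector $x_a$ or $y_a$. Let $e_{ba}\in\End_L(E)$ send $z_a$ to $z_b$ and annihilate the other members of the basis containing $z_a$. Put $e_a=e_{aa}$, and note that $e_{cb}e_{ba}=e_{ca}$.

Each $D\in\End_L(E)$ extends uniquely to an $L$-derivation $\widetilde D$ of $B$. The set
\[
 \fg=\{D\in\End_L(E):\widetilde D(V)\subseteq V\}
\]
is a Lie algebra over $k$, and it contains every $e_a$. For an $x$-monomial $w$, put $(V:w)=\{\xi\in E:\xi w\in V\}$. This space is spanned by elements $ux_i$ with $u\in\Delta$. Define
\[
 \fA=\{D\in\End_L(E):D(V:w)\subseteq(V:w)\text{ for all $x$-monomials } w\}.
\]
This is a unital associative $k$-algebra containing $e_i$ for $i\in I$.

The derivation extending $De_i$ annihilates the $x$-monomials that are not divisible by $x_i$, and sends $x_iw$ to a positive integer multiple of $D(x_i)w$. Therefore
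\begin{equation}\label{eq:criterion}
 D\in\fA\quad\Longleftrightarrow\quad De_i\in\fg\ \text{ for all } i\in I .
\end{equation}
Since $\widetilde D$ is the pointwise finite sum of these derivations, $\fA\subseteq\fg$.

An Euler derivation $\theta$ of $L$ acts on $E$ through the coefficients in the basis $(x_i)$, and this action preserves each $(V:w)$. Taking commutators with it gives a derivation $\partial_\theta$ of $\End_L(E)$ such that
\begin{equation}\label{eq:partial}
 \partial_\theta(\fA)\subseteq\fA
 \quad\text{and}\quad
 \partial_\theta(he_i)=\theta(h)e_i \quad\text{for } h\in L,\ i\in I .
\end{equation}

\begin{proposition}\label{prop:same}
The algebra $\fA$ contains $e_j$ for all $j\in J$. It coincides with the algebra $\fA'$ defined in the same way from the basis $(y_j)$.
\end{proposition}

\begin{proof}
Fix $i\in I$ and $j\in J$, and put $e=e_i$, $f=e_j$ and $p=c_{ij}c_{ji}$. Then $efe=pe$ and $fef=pf$. The operators
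\[
 f_+=(1-e)fe,\qquad f_-=ef(1-e),\qquad f_0=efe+(1-e)f(1-e)
\]
are the components of $f$ in the eigenspaces of $[e,\cdot\,]$, so they lie in $\fg$. From $f(1-e)f=(1-p)f$ we get
\[
 [f_0,f_+]=(1-2p)f_+\quad\text{and}\quad f_-f_+=p(1-p)e .
\]
Iterating the first identity shows that $(1-2p)^rf_+\in\fg$ for all $r\geq 0$, and hence that $p^rf_+\in\fg$ for all $r\geq0$. Since $f_+=f_+e$, the criterion \eqref{eq:criterion} gives $p^rf_+\in\fA$. Also $f_-\in\fA$, because $f_-e_i=0$ and $f_-e_{i'}=[f_-,e_{i'}]\in\fg$ for $i'\neq i$. Thus $p^{r+1}(1-p)e\in\fA$ for all $r\geq0$.

By \eqref{eq:partial}, the algebra $\{h\in L:he\in\fA\}$ is monomial. Lemma \ref{lem:anodal} now gives $pe\in\fA$. Hence $e_je_i=f_++pe\in\fg$. Since $i$ was arbitrary, $e_j\in\fA$.

If $D\in\fA$, then $De_j\in\fA\subseteq\fg$ for all $j$, so $D\in\fA'$ by the analogue of \eqref{eq:criterion}. The reverse inclusion follows by symmetry.
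\end{proof}

For $a,b\in I\cup J$, define
\[
 H_{ab}=\{h\in L:he_{ba}\in\fA\},\qquad\text{so that}\qquad e_b\fA e_a=H_{ab}\,e_{ba}.
\]
Then $H_{ab}H_{bc}\subseteq H_{ac}$. Since $e_je_i=c_{ij}e_{ji}$, we have $c_{ij}\in H_{ij}$, and likewise $c_{ji}\in H_{ji}$. For a tuple $\mathbf a=(a_1,\ldots,a_d)$ in $I^d$ or in $J^d$, let
\[
 V_{\mathbf a}=\{h\in L:hz_{a_1}\cdots z_{a_d}\in V\}.
\]
This is a monomial subspace of $L$.

\begin{lemma}\label{lem:transport}
If each of $\mathbf a$ and $\mathbf b$ lies in $I^d$ or in $J^d$, then
\[
 H_{a_1b_1}\cdots H_{a_db_d}\,V_{\mathbf a}\subseteq V_{\mathbf b}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:same} we may assume that $\mathbf a\in I^d$. Let $X$ be the $k$-span of those tensors $u\,x_{i_1}\otimes\cdots\otimes x_{i_d}$ in $E\otimes_L\cdots\otimes_LE$, with $u\in\Delta$, for which $ux_{i_1}\cdots x_{i_d}\in V$. By the definition of $\fA$, the space $X$ is invariant when an element of $\fA$ acts on any one factor. For $v\in V_{\mathbf a}$, the tensor $v\,x_{a_1}\otimes\cdots\otimes x_{a_d}$ lies in $X$. Given $h_s\in H_{a_sb_s}$, apply $h_se_{b_sa_s}$ to the $s$th factor for each $s$, and then multiply the factors together. The result is $h_1\cdots h_d\,v\,z_{b_1}\cdots z_{b_d}$, and it lies in $V$.
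\end{proof}

\subsection{Matching the variables}

\begin{lemma}\label{lem:trace}
For each $a\in I\cup J$ we have $H_{aa}=k[S_a]$ for a submonoid $S_a\subseteq\Delta$. For each $b\in I\cup J$, the space $H_{ab}H_{ba}$ is a monomial ideal of $H_{aa}$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $a\in I$. The first assertion follows from \eqref{eq:partial}. Since $\partial_\theta(e_b)=\partial_\theta(e_b)e_b+e_b\partial_\theta(e_b)$, the ideal $\fA e_b\fA$ is invariant under $\partial_\theta$. As $\partial_\theta(e_a)=0$, the same is true of $e_a\fA e_b\fA e_a=H_{ab}H_{ba}\,e_a$. Thus the ideal $H_{ab}H_{ba}$ is invariant under all Euler derivations.
\end{proof}

Write $a\sim b$ if $1\in H_{ab}H_{ba}$. This is an equivalence relation on $I\cup J$. The next lemma is proved in the manner of the Krull--Schmidt--Azumaya theorem.

\begin{lemma}\label{lem:count}
For each equivalence class $Z$, the sets $Z\cap I$ and $Z\cap J$ have the same cardinality.
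\end{lemma}

\begin{proof}
Fix $o\in Z$, and let $\fm\subseteq H_{oo}$ be spanned by the nonunits of $S_o$. The quotient by $\fm$ is the group algebra of the units of $S_o$, so $\fm$ is prime. Let $F$ be its residue field. Every proper monomial ideal lies in $\fm$. So by Lemma \ref{lem:trace}, $H_{ob}H_{bo}\subseteq\fm$ whenever $b\notin Z$.

For each $a\in Z$, choose $h_a\in H_{oa}$ and $h_a'\in H_{ao}$ with $t_a=h_ah_a'\notin\fm$. If $a,b\in Z$, with one in $I$ and the other in $J$, let $\bar c_{ab}\in F$ be the residue of $(h_ac_{ab}h_b')/t_b$. For $i,i'\in Z\cap I$ we have
\[
 \sum_{j\in J}h_ic_{ij}c_{ji'}h'_{i'}=\delta_{ii'}t_{i'} .
\]
The terms with $j\notin Z$ lie in $H_{oj}H_{jo}\subseteq\fm$. Dividing by $t_{i'}$ and passing to $F$, we obtain
\[
 \sum_{j\in Z\cap J}\bar c_{ij}\bar c_{ji'}=\delta_{ii'} .
\]
The same holds with $I$ and $J$ exchanged. The row-finite matrices $(\bar c_{ij})$ and $(\bar c_{ji})$ therefore define mutually inverse maps between the $F$-vector spaces with bases $Z\cap I$ and $Z\cap J$.
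\end{proof}

\begin{theorem}\label{thm:linear}
There are a bijection $\pi:I\to J$ and elements $u_i\in\Delta$ such that the $L$-automorphism $\Psi$ of $B$ given by $\Psi(x_i)=u_iy_{\pi(i)}$ satisfies $\Psi(V)=V$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:count}, there is a bijection $\pi$ with $i\sim\pi(i)$ for all $i$. Then
\[
 H_{i,\pi(i)}H_{\pi(i),i}=k[S_i]=k[S_{\pi(i)}].
\]
This space contains $1$. Hence there are $h_i\in H_{i,\pi(i)}$, $h_i'\in H_{\pi(i),i}$ and $u_i\in\Delta$ such that $u_i$ is in the support of $h_i$ and $u_i^{-1}$ is in the support of $h_i'$.

Fix $\mathbf i=(i_1,\ldots,i_d)\in I^d$ with $d\geq1$, and let $U$ be the unit group of $S_{i_1}\cdots S_{i_d}$. By Lemma \ref{lem:transport},
\[
 UV_{\mathbf i}=V_{\mathbf i}\quad\text{and}\quad h_{i_1}\cdots h_{i_d}V_{\mathbf i}\subseteq V_{\pi(\mathbf i)} .
\]
Both $V_{\mathbf i}$ and $V_{\pi(\mathbf i)}$ are monomial. So every element of the support of $h_{i_1}\cdots h_{i_d}$ multiplies the first space into the second. By Lemma \ref{lem:product}, one of these elements lies in $u_{i_1}\cdots u_{i_d}U$. Hence
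\[
 u_{i_1}\cdots u_{i_d}V_{\mathbf i}\subseteq V_{\pi(\mathbf i)} .
\]
The same argument with the $h_i'$ gives the reverse inclusion. Thus an $x$-monomial of positive degree lies in $V$ if and only if its image under $\Psi$ does. Since $\Psi$ fixes $L$ and maps the $x$-monomials onto the $y$-monomials, $\Psi(V)=V$.
\end{proof}

\section{Classification of the algebras by their monoids}\label{sec:class}

We now use the disc trick to pass from linear changes of variables to arbitrary ones.

\begin{theorem}\label{thm:variables}
Let $\Delta$ be a torsion-free abelian group, let $L=k[\Delta]$, and suppose that $B=L[x_i:i\in I]=L[y_j:j\in J]$ is a polynomial ring over $L$ in two ways. Let $V\subseteq B$ be a $k$-subspace that is both $x$-monomial and $y$-monomial. Then there are a bijection $\pi:I\to J$ and elements $u_i\in\Delta$ such that the $L$-automorphism $\Phi$ given by $\Phi(x_i)=u_iy_{\pi(i)}$ satisfies $\Phi(V)=V$.
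\end{theorem}

\begin{proof}
We first move the origin. Let $c_j\in L$ be the constant term of $y_j$ as a polynomial in the $x_i$. Define an $L$-homomorphism $g:B\to B[t]$ by $g(x_i)=tx_i$. Since $V$ is homogeneous in the $x_i$, we have $g(V)\subseteq V[t]$. At $t=0$, the element $g(y_j)$ specializes to $c_j$. Since $V$ is also homogeneous in the $y_j$, Proposition \ref{prop:disc} shows that the $L$-automorphism
\[
 T:y_j\longmapsto y_j':=y_j-c_j
\]
satisfies $T(V)=V$. In particular, $V$ is $y'$-monomial.

Next we linearize. The $L$-homomorphism $B\to L$ that annihilates the $x_i$ also annihilates the $y'_j$. So both systems of variables generate its kernel $\fn$. Let $\ell_j$ be the linear part of $y_j'$ as a polynomial in the $x_i$. The $\ell_j$ form a basis of $E=\bigoplus_iLx_i\cong\fn/\fn^2$. Let $G$ be the $L$-automorphism of $B$ with $G(y_j')=\ell_j$. It induces the identity on each $\fn^d/\fn^{d+1}$. Hence $G$ sends an element that is homogeneous of degree $d$ in $y'$ to its component of degree $d$ in $x$. Likewise $G^{-1}$ sends an element that is homogeneous of degree $d$ in $x$ to its component of degree $d$ in $y'$. It follows that $G(V)=V$, and so $V$ is $\ell$-monomial.

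Theorem \ref{thm:linear}, applied to the bases $(x_i)$ and $(\ell_j)$, gives an automorphism $\Psi$ with $\Psi(x_i)=u_i\ell_{\pi(i)}$ and $\Psi(V)=V$. Take $\Phi=T^{-1}G^{-1}\Psi$.
\end{proof}

Together with Theorem \ref{thm:cox}, this yields the main result.

\begin{theorem}\label{thm:main}
Let $R$ be a commutative ring of characteristic zero, that is, one for which $\mb Z\to R$ is injective. Let $M$ be a commutative, cancellative, torsion-free monoid, and let $N$ be any monoid. Then $R[M]$ and $R[N]$ are isomorphic as $R$-algebras if and only if $M$ and $N$ are isomorphic.
\end{theorem}

\begin{proof}
Only one direction needs proof. The ring $R\otimes\mb Q$ is nonzero, so $R$ maps to an algebraically closed field $k$ of characteristic zero. After extending scalars we may identify $A=k[M]=k[N]$. This is a commutative domain, so Section \ref{sec:cox} applies. Let $B\supseteq A$ be the algebra of Theorem \ref{thm:cox}.

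The subspace $A$ is both $x$-monomial and $y$-monomial. The nonzero scalar multiples of $x$-monomials that lie in $A$ form the monoid $k^\times M$, and those of $y$-monomials form $k^\times N$. The automorphism $\Phi$ of Theorem \ref{thm:variables}, with $V=A$, therefore carries $k^\times M$ onto $k^\times N$. It fixes $k^\times$, so
\[
 M\cong k^\times M/k^\times\cong k^\times N/k^\times\cong N. \qedhere
\]
\end{proof}

Every ring isomorphism is $\mb Z$-linear, so we obtain the following.

\begin{corollary}
A commutative, cancellative, torsion-free monoid $M$ is determined up to isomorphism by the ring $\mb Z[M]$.
\end{corollary}

The method also applies to quotients by monomial ideals, such as the Stanley--Reisner rings of infinite simplicial complexes. For finitely many variables, the next result is due to Gubeladze \cite{Gub}.

\begin{corollary}
Let $k$ be any field of characteristic zero. Let $\mathfrak a\subseteq k[x_i:i\in I]$ and $\mathfrak b\subseteq k[y_j:j\in J]$ be ideals generated by monomials of degree at least two. If the quotient $k$-algebras are isomorphic, then some bijection between the variables carries $\mathfrak a$ onto $\mathfrak b$.
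\end{corollary}

\begin{proof}
We may assume that $k$ is algebraically closed. By Theorem \ref{thm:graded}, there is a graded isomorphism between the quotients. Its part of degree one extends to a graded isomorphism of the polynomial rings that carries $\mathfrak a$ onto $\mathfrak b$. Identify the polynomial rings by this map, and apply Theorem \ref{thm:linear} with $\Delta=\{1\}$ and $V=\mathfrak a=\mathfrak b$.
\end{proof}

\begin{remark}
Section \ref{sec:disc} is valid in every characteristic, but Sections \ref{sec:cox} and \ref{sec:linear} are not. In characteristic $p$ the valuation ring in Lemma \ref{lem:dvr} need not be discrete when $\Lambda$ is $p$-divisible, and the criterion \eqref{eq:criterion} fails for exponents divisible by $p$. We do not know whether Theorem \ref{thm:main} holds over fields of positive characteristic.
\end{remark}

\end{document}
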